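# A short proof that the disks of a max-sum matching have a common point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bereg, Chacón-Rivera, Flores-Peñaloza, Huemer, Pérez-Lantero and Seara proved that if a perfect matching of $2n$ points in the plane has maximum total length, then the disks having its edges as diameters share a point. We give a proof of about half a page. It uses only the Cauchy–Schwarz inequality and the vanishing of the gradient at a minimum. Its equality case gives the open-disk version of Barabanshchikova and Polyanskii. We also show, by an example with eight points, that the theorem fails in $\mathbb R^3$.

## 1. Introduction

A *max-sum matching* of $2n$ points is a partition of the points into $n$ pairs, called *edges*, that maximizes the sum of the Euclidean lengths of the edges. Points may coincide unless we say otherwise. The *disk* of an edge (in higher dimensions, its *ball*) is the closed disk having that edge as a diameter.

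**Theorem 1** (Bereg et al. [1]). *For every max-sum matching of $2n$ points in the plane, the disks of its edges have a common point.*

### Previous proofs

The original proof [1] reduces to three edges by Helly's theorem and distinguishes ten configurations of three segments. The three hardest configurations need a deformation argument and a series of geometric lemmas.

The simplest earlier proof I know is due to Barabanshchikova and Polyanskii [2]. They prove the following strengthening and deduce Theorem 1 from it by a limit argument.

**Theorem 2** ([2]). *If the $2n$ points are distinct, then the open disks have a common point.*

Their proof has four stages.

1. It minimizes a maximum of convex functions, applies an optimality criterion for such maxima, and reduces to two or three edges by Carathéodory's theorem.
2. It constructs a circle touching the disks of these edges, the common tangent lines, and an auxiliary disk around each endpoint.
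3. It proves that certain auxiliary disks are disjoint, by studying further common tangents and arcs of the circle. This takes two lemmas, one of which would suffice for Theorem 1.
4. It finds an alternating cycle in a two-colored graph that records this disjointness.

The same authors proved Fingerhut's conjecture on ellipses [3], which motivated [1]. That result does not directly give Theorem 1, since the ellipses are not contained in the disks.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It keeps the general plan of [2] and of Pirahmad, Polyanskii and Vasilevskii [4]: choose a point by minimization, and if that point fails, improve the matching along a cycle. The use of a smooth sum of squares follows Roudneff's proof of Tverberg's theorem [6]. Summing inequalities around a cycle occurs in both [1] and [2].

The new ingredient is inequality (2) below, which holds because a certain linear function is constant on a chord of the unit circle. It replaces all of the geometry in stages 2 and 3. The proof treats all $n$ at once, without the theorems of Helly or Carathéodory. It needs no auxiliary lemma, and it covers coincident points without a limit argument.

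Section 3 obtains Theorem 2 from the equality case of the same proof. Section 4 shows that the restriction to the plane is necessary.

**Theorem 3.** *There are eight distinct points in $\mathbb R^3$ whose max-sum matching is unique and whose four balls have no common point.*

This gives a negative answer to Open Problem 14 in Polyanskii's survey [5], which asks whether Theorem 1 holds in $\ell_2$. To my knowledge, Theorem 3 is new.

## 2. Proof of Theorem 1

Let the $i$-th edge have midpoint $m_i$ and length $2r_i\ge 0$. Its disk is $\{x:|x-m_i|\le r_i\}$.

**Step 1: choose the point.** The function
$$F(x)=\sum_{i=1}^n \big(\max\{0,\ |x-m_i|^2-r_i^2\}\big)^2$$
is differentiable and tends to infinity with $|x|$, so it has a minimum point. Take that point as the origin. We claim that it lies in every disk.

Suppose not, so that $I=\{i:|m_i|>r_i\}$ is nonempty. For $i\in I$ put $u_i=m_i/|m_i|$. The equation $\nabla F(0)=0$ says that
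$$\sum_{i\in I}\lambda_i u_i=0\qquad\text{with all }\lambda_i>0, \tag{1}$$
where $\lambda_i=(|m_i|^2-r_i^2)\,|m_i|$.

**Step 2: one inequality for each edge.** Fix $i\in I$. Let $\ell$ be the line through the origin parallel to the $i$-th edge (any line through the origin if $r_i=0$). If $u_i\notin\ell$, choose $j\in I$ with $u_j$ strictly on the other side of $\ell$. If $u_i\in\ell$, choose any $j\in I$ with $u_j\ne u_i$. Such a choice exists by (1). Write $f(i)=j$.

The chord $[u_i,u_j]$ of the unit circle meets $\ell$ at a point $p$, where we take $p=u_i$ if $u_i\in\ell$. Put $c=\langle u_i,u_j\rangle<1$. The linear function $x\mapsto\langle x,u_i+u_j\rangle$ equals $1+c$ at both ends of the chord, and hence at $p$. Since $p$ lies between the two unit vectors of $\ell$, one of these vectors, say $e$, satisfies
$$\langle e,u_i+u_j\rangle\ge 1+c .$$
Name the endpoints of the $i$-th edge $a_i=m_i-r_ie$ and $b_i=m_i+r_ie$. Then
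$$
\begin{aligned}
\langle b_i,u_i\rangle-\langle a_i,u_j\rangle
&=|m_i|(1-c)+r_i\langle e,u_i+u_j\rangle\\
&>r_i(1-c)+r_i(1+c)=|b_i-a_i| .
\end{aligned}\tag{2}
$$

**Step 3: sum around a cycle.** The map $f:I\to I$ has no fixed point, so it has a cycle $C$ of length at least two. Replace the edges $a_ib_i$, $i\in C$, by the edges $a_ib_{f(i)}$, $i\in C$. This gives another perfect matching of the same points. By Cauchy–Schwarz, the fact that $f$ permutes $C$, and (2),
$$
\begin{aligned}
\sum_{i\in C}|b_{f(i)}-a_i|
&\ge\sum_{i\in C}\langle b_{f(i)}-a_i,\ u_{f(i)}\rangle\\
&=\sum_{i\in C}\big(\langle b_i,u_i\rangle-\langle a_i,u_{f(i)}\rangle\big)
>\sum_{i\in C}|b_i-a_i| .
\end{aligned}\tag{3}
$$
The new matching is longer, a contradiction. ∎

**Remarks.**

(a) Planarity is used only in Step 2, where the line $\ell$ has two sides. The absence of colors is used when we decide which endpoint to call $a_i$. Both hypotheses are needed, by Theorem 3 and by the red–blue counterexample in [1].

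(b) The corollary stated in [1] follows as it does there. A common point $o$ satisfies $|a-o|^2+|b-o|^2\le|a-b|^2$ for every edge $ab$, and therefore $|a-o|+|b-o|\le\sqrt2\,|a-b|$.

## 3. The equality case: proof of Theorem 2

The points are now distinct, so all $r_i>0$. Suppose that the open disks have no common point. Take as the origin a minimum point of
$$G(x)=\max_i\big(|x-m_i|^2-r_i^2\big),$$
the function used in [4]. Then $G(0)\ge0$. Call $i$ *active* if it attains the maximum at $x=0$.

The origin lies in the convex hull of the active midpoints. Otherwise the point $v$ of this hull nearest to the origin would satisfy $\langle v,m_i\rangle>0$ for all active $i$, giving $G(tv)<G(0)$ for small $t>0$.

Write the origin as a convex combination of active midpoints, and let $I$ be the set of indices with positive coefficient. Then $|m_i|\ge r_i>0$ for $i\in I$, and (1) holds for $u_i=m_i/|m_i|$ with suitable $\lambda_i>0$.

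Steps 2 and 3 now apply with $\ge$ in place of $>$ in (2) and (3). Since the matching is max-sum, equality holds throughout (3). Thus for every $i\in C$, in the notation of Step 2,
$$|m_i|=r_i,\qquad \langle e,u_i+u_j\rangle=1+c,\qquad b_j-a_i\in\mathbb Ru_j. \tag{4}$$
By the first of these conditions, for each $k\in C$ the boundary of the $k$-th disk meets the line $\mathbb Ru_k$ exactly in the antipodal points $0$ and $2m_k$. Hence:

> $(*)$ If $k\in C$ and an endpoint of the $k$-th edge lies on $\mathbb Ru_k$, then the origin is an endpoint of that edge.

Fix $i\in C$ and let $j=f(i)$. We show that the origin is an endpoint of both the $i$-th and the $j$-th edge, which contradicts distinctness.

*Case $u_j\neq-u_i$.* Here $\langle p,u_i+u_j\rangle=\langle e,u_i+u_j\rangle=1+c>0$. As $p$ is a multiple of $e$, we get $p=e$. If $u_i$ were not on $\ell$, then $p$ would be an interior point of the chord, and $|p|<1$. So $u_i\in\ell$ and $e=p=u_i$, which gives $a_i=0$. Now (4) gives $b_j\in\mathbb Ru_j$, and $(*)$ applies to the $j$-th edge.

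*Case $u_j=-u_i$.* Here
$$(b_j-a_i)+(a_j-b_i)=(b_j-b_i)+(a_j-a_i)=2(m_j-m_i)=2(r_i+r_j)\,u_j .$$
By maximality, the lengths of the two vectors in each of the first two sums add up to at most $2(r_i+r_j)$. Equality therefore holds in the triangle inequality, and all four vectors are multiples of $u_j$. Taking differences, so are $b_i-a_i$ and $b_j-a_j$. Thus both edges lie on the line $\mathbb Ru_i=\mathbb Ru_j$, and $(*)$ applies to both. ∎

## 4. Failure in three dimensions: proof of Theorem 3

Let $t=10^{-5}$, and take the eight distinct points
$$b_1=(0,200,0),\qquad b_2=(56,-192,0),\qquad b_3=(-56,-192,0),$$
$$a_i=-t\,b_i\quad(i=1,2,3),\qquad q_1=(3,0,4),\qquad q_2=(-3,0,4).$$
Note that $|b_i|=200$, $|q_k|=5$ and $48b_1+25b_2+25b_3=0$. Let
$$M=\{a_1b_1,\ a_2b_2,\ a_3b_3,\ q_1q_2\}.$$

**$M$ is the unique max-sum matching.** Assign the weights
$$w(a_i)=2+200t,\qquad w(b_i)=198,\qquad w(q_k)=3.$$
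Any two of the eight points satisfy $|x-y|\le w(x)+w(y)$, with equality exactly for the edges of $M$. Indeed:

- $|a_i-a_j|\le400t<4+400t$.
- $|a_i-b_j|\le 200t+200$, with equality exactly when $i=j$.
- $|a_i-q_k|<200t+5$, because $a_i$ and $q_k$ are not parallel.
- $|b_i-b_j|^2\le56^2+392^2=156800<156816=396^2$.
- $|b_i-q_k|^2\le59^2+192^2+4^2=40361<40401=201^2$.
- $|q_1-q_2|=6$.

So the length of $M$ equals the total weight, and every other perfect matching is shorter.

**The balls have no common point.** A point $x$ lies in the ball of $a_ib_i$ exactly when $\langle x-a_i,x-b_i\rangle\le0$, that is, when
$$|x|^2\le(1-t)\langle x,b_i\rangle+40000\,t .$$
If this holds for $i=1,2,3$, then averaging with weights proportional to $48,25,25$ gives $|x|^2\le 40000\,t=0.4$. But the ball of $q_1q_2$ has center $(0,0,4)$ and radius $3$, so all its points satisfy $|x|\ge1$. ∎

The same computation applies when the eight points are placed in $\mathbb R^d$ for any $d\ge3$, or in $\ell_2$.
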